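\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{rem}[coro]{Remark}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\Waps}{{\mathbf{W}_{\alpha,\psi}}}
\newcommand{\cH}{{\mathcal{H}}}

\begin{document}

\begin{frontmatter}

\title{Rearrangement of Wolff-type potentials without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the sharp rearrangement estimate of Borowski,
Chlebicka, and Miasojedow for Wolff-type potentials generated by an arbitrary
non-decreasing function. It consists of one application of Tonelli's theorem and
changes of variables, and uses no maximal inequality, covering lemma, or
interpolation. The constants are explicit. The rearrangement inequality for the
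fractional maximal operator, on which the original proof relies, comes out as a
consequence.
\end{abstract}

\begin{keyword}
potential estimates\sep rearrangement\sep reduction principle\sep Wolff potential
\MSC[2020] 31C15 (42B25, 46E30)
\end{keyword}

\end{frontmatter}

\section{Introduction}

Potentials of Wolff type~\cite{HeWo} do for quasilinear elliptic equations what
the Riesz potential does for the Poisson equation: they bound solutions pointwise
in terms of the data. See~\cite{KiMa} for problems with power growth
and~\cite{CGZG} for Orlicz growth. An estimate for the rearrangement of the
potential therefore turns integrability of the datum into local integrability of
the solution. The purpose of this note is to prove the sharp estimate of this
kind, due to Borowski, Chlebicka, and Miasojedow~\cite{BCM}, directly from the
definitions.

Let $n\geq1$, $\alpha\in(0,n)$, and let $\psi:[0,\infty)\to[0,\infty)$ be
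non-decreasing. The potential in question is
\begin{equation}\label{eq:W}
\Waps f(x):=\int_0^\infty r^{\alpha-1}\,
\psi\left(r^{\alpha-n}\int_{B(x,r)}|f(y)|\,dy\right)dr\,.
\end{equation}
The choice $\psi(s)=s^{1/(p-1)}$ gives the classical Wolff potential. If
$\psi(s)=s$ and $2\alpha<n$, we obtain a multiple of the Riesz potential of order
$2\alpha$. The decreasing and the maximal rearrangement of a measurable function
$f$ are
\begin{equation}\label{eq:rear}
f^*(t):=\sup\big\{\lambda\geq0:\ |\{|f|>\lambda\}|>t\big\}
\qquad\text{and}\qquad
f^{**}(t):=\frac1t\int_0^tf^*(s)\,ds\,,
\end{equation}
with $\sup\emptyset=0$.

The rearrangement estimate for the Riesz potential goes back to
O'Neil~\cite{ONeil}. Cianchi~\cite{Ci} treated the Havin--Maz'ya potential by
means of $K$-functionals. Mapping properties of the classical Wolff potential are
usually derived by comparison with the latter, see~\cite{HaHS} for a recent
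instance. For general $\psi$, the only proof we know is the one in~\cite{BCM}. It
bounds the contribution of small radii to~\eqref{eq:W} by the fractional maximal
function
\[
M_\alpha f(x):=\sup_{B\ni x}|B|^{\frac\alpha n-1}\int_B|f(y)|\,dy\,,
\]
where $B$ runs over balls, and then quotes the inequality
\begin{equation}\label{eq:CKOP}
(M_\alpha f)^*(t)\leq C\sup_{s>t}s^{\frac\alpha n}f^{**}(s)
\end{equation}
of Cianchi, Kerman, Opic, and Pick~\cite{CKOP}. This inequality rests in turn on
the weak-type bound for $M_\alpha$, which is usually obtained from a covering
lemma. One then has to interchange $\psi$ with the rearrangement, and to absorb
the resulting supremum into the contribution of large radii.

We need none of these steps. To bound $(\Waps f)^*(t)$, it is enough to find, in
each set of measure $t$, \emph{one point} at which the potential is small. Since
$\alpha>0$, the arguments of $\psi$ at all small radii are dominated by a single
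convolution of $|f|$ with an integrable kernel. Any point where this convolution
does not exceed its mean over the set will do. A shift of the variable $r^\alpha$
then yields the required integral.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim}
verifies the few facts on rearrangements that we use, and
Section~\ref{sec:proofs} contains the proofs.

\section{Boundedness of potential $\Waps$}\label{sec:results}

Throughout, functions and integrals may take infinite values, and
$\psi(\infty):=\sup\psi$. We write $\omega_n:=|B(0,1)|$. The main result is
\cite[Theorem~1]{BCM} in the following form.

\begin{theo}\label{theo:main}
Let $n\geq1$, $\alpha\in(0,n)$, and let $\psi:[0,\infty)\to[0,\infty)$ be
non-decreasing. For every measurable function $f$ on $\rn$ and every $t\geq0$,
\begin{equation}\label{eq:upper}
(\Waps f)^*(t)\leq C_1\int_t^\infty s^{\frac\alpha n-1}\,
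\psi\left(C_2\,s^{\frac\alpha n}f^{**}(s)\right)ds\,.
\end{equation}
If $f$ is nonnegative and radially decreasing, then also
\begin{equation}\label{eq:lower}
(\Waps f)^*(t)\geq C_3\int_t^\infty s^{\frac\alpha n-1}\,
\psi\left(C_4\,s^{\frac\alpha n}f^{**}(s)\right)ds\,.
\end{equation}
One can take
\[
C_1=\tfrac1n\,\omega_n^{-\frac\alpha n},\qquad
C_2=\tfrac n\alpha\,2^{\frac n\alpha-1}\omega_n^{1-\frac\alpha n},\qquad
C_3=3^\alpha C_1,\qquad
C_4=3^{\alpha-n}\omega_n^{1-\frac\alpha n}.
\]
\end{theo}

In~\cite{BCM} it is assumed in addition that $\psi$ is left-continuous, that $f$
is locally integrable, and that $|\{|f|>\lambda\}|<\infty$ for $\lambda>0$. These
assumptions play no role below.

Several ingredients of the proof are borrowed. Separating small and large radii
is the device of Hedberg~\cite{He}. The threshold $\omega_nR^n=t$, the bound for
large radii, and the use of an inclusion of balls for~\eqref{eq:lower} are as
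in~\cite[Section~4]{BCM}. It is classical that the Riesz potential dominates
$M_\alpha$. Integrating the singular part of the Riesz kernel is classical as
well, see \cite[Chapter~V, \S1]{Stein} and~\cite{ONeil}. Our contribution is to
apply this linear argument \emph{inside} $\psi$, at a single point, and to finish
by the shift of variable.

For completeness we record the reduction principle which follows from
Theorem~\ref{theo:main}. Both the principle and its deduction are taken
from~\cite[Theorems~2 and~3]{BCM}, where they are modelled on~\cite{Ci}. For a
measurable $\phi\geq0$ on $(0,\infty)$ we set
\[
\cH\phi(t):=\int_t^\infty s^{\frac\alpha n-1}\,
\psi\left(s^{\frac\alpha n-1}\int_0^s\phi(y)\,dy\right)ds\,.
\]

\begin{theo}\label{theo:reduction}
Let $n,\alpha,\psi$ be as in Theorem~\ref{theo:main} and let $\Omega\subseteq\rn$
be measurable. Let $P,Q$ be $[0,\infty]$-valued functionals on nonnegative
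measurable functions on $(0,\infty)$, such that $P(\phi)=P(\phi^*)$ and $Q$ is
non-decreasing. Consider the following assertions.
\begin{itemize}
\item[(i)] For every $k>0$ there is $c>0$ such that $Q(k\cH\phi)\leq P(c\phi)$
for all measurable $\phi\geq0$ vanishing outside $(0,|\Omega|)$.
\item[(ii)] For every $k>0$ there is $c>0$ such that
$Q(k(\Waps f)^*)\leq P(cf^*)$ for all measurable $f$ vanishing outside $\Omega$.
\end{itemize}
Then (i) implies (ii). If $\Omega=\rn$, the two are equivalent.
\end{theo}

Typical choices of $P$ and $Q$ are rearrangement invariant quasi-norms and
modulars.

\section{Preliminaries}\label{sec:prelim}

Let $u\geq0$ be measurable. By~\eqref{eq:rear} and the right-continuity of the
distribution function, $u^*(t)>\lambda$ if and only if $|\{u>\lambda\}|>t$. For
$t>0$ and $\lambda\in[0,\infty]$ this has two consequences.
\begin{itemize}
\item[(a)] If every set of measure $t$ contains a point where $u\leq\lambda$,
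then $u^*(t)\leq\lambda$.
\item[(b)] If $u\geq\lambda$ on a set of measure greater than $t$, then
$u^*(t)\geq\lambda$.
\end{itemize}
For (a), note that if $|\{u>\lambda\}|>t$, then the intersection of
$\{u>\lambda\}$ with a suitable ball has measure exactly $t$.

We also use the Hardy--Littlewood inequality, cf.~\cite[Chapter~2]{BeSh}. For a
measurable set $E$,
\begin{equation}\label{eq:HL}
\int_E|f|\,dy=\int_0^\infty|E\cap\{|f|>\lambda\}|\,d\lambda
\leq\int_0^\infty\min\big\{|E|,|\{|f|>\lambda\}|\big\}\,d\lambda
=\int_0^{|E|}f^*(s)\,ds\,.
\end{equation}
Equality holds if $f\geq0$ is radially decreasing and $E=B(0,r)$, because then
one of the sets $E$ and $\{f>\lambda\}$ contains the other.

Given $f$, we abbreviate
\[
A(x,r):=r^{\alpha-n}\int_{B(x,r)}|f(y)|\,dy\qquad\text{and}\qquad
\Phi(r):=r^{\alpha-n}\int_0^{\omega_nr^n}f^*(s)\,ds\,.
\]
The function $A$ is lower semicontinuous by Fatou's lemma, so $\Waps f$ is
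measurable. For $t=\omega_nR^n$ and $c>0$, the substitution $s=\omega_nr^n$ gives
\begin{equation}\label{eq:subst}
\int_R^\infty r^{\alpha-1}\psi\big(c\,\Phi(r)\big)\,dr
=C_1\int_t^\infty s^{\frac\alpha n-1}\,
\psi\left(c\,\omega_n^{1-\frac\alpha n}s^{\frac\alpha n}f^{**}(s)\right)ds\,.
\end{equation}

\section{Proofs of Theorems~\ref{theo:main} and~\ref{theo:reduction}, and a
direct consequence}\label{sec:proofs}

We begin by choosing the point. The function $\psi$ is not involved in this step.

\begin{lem}\label{lem:point}
Let $R>0$. Every set $E\subset\rn$ of measure $\omega_nR^n$ contains a point $x$
such that
\[
A(x,r)\leq\tfrac n\alpha\,\Phi\big(\max\{r,R\}\big)\qquad\text{for all }\ r>0\,.
\]
\end{lem}

\begin{proof}
For $r\geq R$ any $x$ will do, since $A(x,r)\leq\Phi(r)$ by~\eqref{eq:HL}. For
$r<R$ we use that $r^{\alpha-n}\leq|z|^{\alpha-n}$ when $|z|<r$, whence
\[
A(x,r)\leq h(x):=\int_{|z|<R}|z|^{\alpha-n}|f(x+z)|\,dz\,.
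\]
We have $\int_{|z|<R}|z|^{\alpha-n}\,dz=\frac n\alpha\omega_nR^\alpha$. By
Tonelli's theorem and~\eqref{eq:HL} applied to the translates $E+z$,
\[
\frac1{|E|}\int_Eh(x)\,dx
=\frac1{\omega_nR^n}\int_{|z|<R}|z|^{\alpha-n}\int_{E+z}|f(y)|\,dy\,dz
\leq\tfrac n\alpha\,\Phi(R)\,.
\]
It remains to pick $x\in E$ at which $h$ does not exceed its mean over $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The case $t=0$ follows by letting $t\downarrow0$, so let $t=\omega_nR^n>0$.

Take any set of measure $t$, and in it the point $x$ from Lemma~\ref{lem:point}.
For $r>0$ put $\rho:=(r^\alpha+R^\alpha)^{1/\alpha}$. Since
$2^{-1/\alpha}\rho\leq\max\{r,R\}\leq\rho$, we have
\[
A(x,r)\leq\tfrac n\alpha\big(2^{-1/\alpha}\rho\big)^{\alpha-n}
\int_0^{\omega_n\rho^n}f^*(s)\,ds=\kappa\,\Phi(\rho)\,,
\qquad\text{where }\ \kappa:=\tfrac n\alpha\,2^{\frac n\alpha-1}.
\]
As $r^{\alpha-1}\,dr=\rho^{\alpha-1}\,d\rho$ and $\psi$ is non-decreasing,
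\[
\Waps f(x)=\int_0^\infty r^{\alpha-1}\psi\big(A(x,r)\big)\,dr
\leq\int_R^\infty\rho^{\alpha-1}\psi\big(\kappa\,\Phi(\rho)\big)\,d\rho\,.
\]
By (a) and~\eqref{eq:subst}, this proves~\eqref{eq:upper}.

Now let $f\geq0$ be radially decreasing. If $|x|<2R$ and $r>R$, then
$B(x,3r)\supseteq B(0,r)$. The case of equality in~\eqref{eq:HL} thus gives
$A(x,3r)\geq3^{\alpha-n}\Phi(r)$, and so
\[
\Waps f(x)=3^\alpha\int_0^\infty r^{\alpha-1}\psi\big(A(x,3r)\big)\,dr
\geq3^\alpha\int_R^\infty r^{\alpha-1}\psi\big(3^{\alpha-n}\Phi(r)\big)\,dr\,.
\]
Since $|B(0,2R)|>t$, inequality~\eqref{eq:lower} follows from (b)
and~\eqref{eq:subst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:reduction}]
Inequality~\eqref{eq:upper} says that $(\Waps f)^*\leq C_1\cH(C_2f^*)$. If $f$
vanishes outside $\Omega$, then $f^*$ vanishes on $[|\Omega|,\infty)$. Hence (ii)
follows from (i) applied to $\phi=C_2f^*$, with $kC_1$ in place of $k$.

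Conversely, let $\Omega=\rn$. Given $\phi\geq0$, set
$f(x):=C_4^{-1}\phi^*(\omega_n|x|^n)$, so that $f^*=C_4^{-1}\phi^*$. The
one-dimensional case of~\eqref{eq:HL}, together with~\eqref{eq:lower}, gives
$\cH\phi\leq\cH\phi^*\leq C_3^{-1}(\Waps f)^*$. Applying (ii) with $k/C_3$ in
place of $k$, we get $Q(k\cH\phi)\leq P(cC_4^{-1}\phi^*)=P(cC_4^{-1}\phi)$.
\end{proof}

The inequality of~\cite{CKOP}, which was not used above, can be read off from the
same lemma.

\begin{coro}\label{coro:max}
For $\alpha\in(0,n)$ and $t>0$, inequality~\eqref{eq:CKOP} holds with
$C=\frac n\alpha\,2^{n-\alpha}$.
\end{coro}

\begin{proof}
Let $t=\omega_nR^n$. A ball of radius $r$ containing $x$ lies in $B(x,2r)$.
Therefore, at the point $x$ from Lemma~\ref{lem:point},
\[
M_\alpha f(x)\leq2^{n-\alpha}\omega_n^{\frac\alpha n-1}\sup_{r>0}A(x,r)
\leq C\,\omega_n^{\frac\alpha n-1}\sup_{r\geq R}\Phi(r)
=C\sup_{s>t}s^{\frac\alpha n}f^{**}(s)\,,
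\]
where the last step uses that $s\mapsto f^{**}(s)$ is continuous or identically
infinite. We conclude by (a).
\end{proof}

\begin{rem}\rm
The constant in Corollary~\ref{coro:max} blows up as $\alpha\to0$, since the
kernel $|z|^{-n}$ is not locally integrable. Thus the argument does not reach the
Hardy--Littlewood maximal operator $M_0$, which~\cite{CKOP} also covers.
Theorem~\ref{theo:main} concerns only $\alpha>0$, and this is why it needs no
covering lemma.
\end{rem}

\end{document}
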